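\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\QCat}{QCat}
\DeclareMathOperator{\SSet}{SSet}
\newcommand{\fint}{\mathbf{\Delta}_{f}}
\newcommand{\TM}{S_{\otimes}\Mod(k)}
\newcommand{\dgc}{k\Cat_{dg,\geq 0}}
\newcommand{\scat}{k\Cat_{\Delta}}
\newcommand{\Ndg}{N^{dg}_{k}}
\newcommand{\Nhc}{N^{hc}_{k}}
\newcommand{\Cob}{\widetilde{\Omega}}
\newcommand{\CC}{\mathfrak{C}_{k}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\tU}{\tilde{U}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Con}[Thm]{Construction}

\title{The homotopy theory of templicial modules}
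\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowen and Mertens identified non-negatively graded dg-categories over a commutative ring $k$ with Frobenius templicial $k$-modules. We show that up to homotopy the Frobenius structure can be dropped: for every $k$, the templicial dg-nerve is an equivalence from the homotopy theory of these dg-categories to that of all quasi-categories in modules. We then settle, for module categories, their prediction that templicial objects carry a Joyal type model structure. A model structure whose fibrant objects are the quasi-categories in modules, and for which the templicial homotopy coherent nerve is a Quillen equivalence, exists if and only if $k$ is von Neumann regular. In particular it exists over every field, but not over $\mathbb{Z}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

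\subsection{Motivation}

Simplicial categories have a weak counterpart in quasi-categories. The precise statement, due to Joyal and Lurie, is that quasi-categories are the fibrant objects of a model structure on simplicial sets for which the homotopy coherent nerve is a Quillen equivalence \cite{Lur09}. In view of the role of dg-categories in noncommutative geometry, one would like a linear version of this theorem.

Lowen and Mertens \cite{LM24} proposed a framework for it. They replace simplicial sets by \emph{templicial objects} in a monoidal category $\mathcal{V}$, single out the \emph{quasi-categories in $\mathcal{V}$}, and construct a templicial homotopy coherent nerve. In \cite[\S1.1]{LM24} they predict that, under suitable conditions on $\mathcal{V}$, the quasi-categories in $\mathcal{V}$ are the fibrant objects of a model structure making this nerve a Quillen equivalence, with weak equivalences probably detected by its left-adjoint.

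The case $\mathcal{V}=\Mod(k)$ is studied in \cite{LM20}. There the dg-nerve is lifted to a functor $\Ndg$ with values in quasi-categories in modules, and $\Ndg$ is shown to identify non-negatively graded dg-categories with templicial modules equipped with an associative Frobenius structure. A quasi-category in modules satisfying a projectivity condition is shown to admit a \emph{nonassociative} Frobenius structure. Subsequent work treats deformations \cite{BLM23}, left-adjoints of nerves and comparison maps between nerves \cite{Mer24}, and the nerve of an $A_\infty$-category \cite{BM24}. These results produce quasi-categories in modules. They leave open whether all of them come from dg-categories up to equivalence, and to our knowledge the predicted model structure had not been constructed even over a field.

\subsection{Results}

Let $k$ be a commutative ring. Write $\TM$ for the category of templicial modules and $\QCat_k$ for its full subcategory of quasi-categories in modules. We call a morphism of $\QCat_k$ an \emph{equivalence} if it induces an equivalence of the underlying ordinary quasi-categories. Our first result (Theorems \ref{thm:equivalence} and \ref{thm:retract}) requires no assumption on $k$.

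\begin{Thm*}
\begin{enumerate}[1.]
\item The templicial dg-nerve induces an equivalence of $\infty$-categories
\[
\dgc[\text{quasi-equivalences}^{-1}]\simeq \QCat_k[\text{equivalences}^{-1}].
\]
\item A deg-projective templicial module is a quasi-category in modules if and only if it is a retract of a templicial module with an associative Frobenius structure.
\end{enumerate}
\end{Thm*}

The first part extends the equivalence of \cite{LM20} from Frobenius templicial modules to all quasi-categories in modules, including non-flat ones. The second part explains the nonassociative structures found there: they can be obtained by transporting an associative structure to a retract.

Our second result (Theorems \ref{thm:model}, \ref{thm:hc} and \ref{thm:obstruction}) determines exactly when the prediction holds for $\Mod(k)$. Recall that $k$ is \emph{von Neumann regular} if $t\in t^2k$ for all $t\in k$. Equivalently, all $k$-modules are flat; equivalently, all localisations of $k$ at maximal ideals are fields.

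\begin{Thm*}
The following statements are equivalent.
\begin{enumerate}[(1)]
\item The ring $k$ is von Neumann regular.
\item There is a model structure on $\TM$, with the quasi-categories in modules as fibrant objects, for which the templicial homotopy coherent nerve $\Nhc$ is a right Quillen equivalence.
\item The same statement holds with $\Ndg:\dgc\to\TM$ in place of $\Nhc$.
\end{enumerate}
When they hold, a single combinatorial model structure serves for both nerves. Its cofibrant objects are the deg-projective templicial modules, and its weak equivalences are created by either left-adjoint.
\end{Thm*}

For the positive statements we study the left-adjoint $\Omega$ of $\Ndg$, which is a cobar construction. The main point is that, for a flat quasi-category in modules, an unreduced version of $\Omega$ is computed by the complex of primitive simplices (Proposition \ref{prop:key}). The negative statement rests on a templicial module with five vertices. Its cofibrant replacements all carry a non-zero class coming from $\mathrm{Tor}_1^k(k/t,k/t)$, and filling its inner horns kills this class.

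The closest earlier results belong to Koszul duality. Creating weak equivalences of coalgebras by a cobar construction is an idea of Hinich \cite{Hin01}, developed by Lef\`evre-Hasegawa \cite{Lef03} and Positselski \cite{Pos11}. Over a field, Holstein and Lazarev \cite{HL22} obtained in this way a Quillen equivalence between pointed curved coalgebras and dg-categories; see \cite{HR24} for a version with $k$-free coalgebras. Our model structure is a templicial counterpart of theirs, although we do not use their theorem. The description of left-adjoints of nerves by necklaces and cobar constructions comes from \cite{DS11}, \cite{RZ18} and \cite{Mer24}.

\subsection{Future prospects}

Our obstruction applies to every model structure in which the underlying simplicial sets of fibrant objects are quasi-categories. We do not know whether, over a non-regular ring, a model structure without this property can make one of the nerves a Quillen equivalence. We also do not address monoidal compatibility, or enriching categories other than $\Mod(k)$.

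\subsection{Notations and conventions}\label{sec:conventions}

\begin{enumerate}[1.]
\item We follow the notation of \cite{LM20}. In particular, composition is written in diagrammatic order. The category $\fint$ consists of the ordinals $[n]$ and the endpoint preserving order maps. A templicial module $X$ with vertex set $S$ consists of quivers $X_n=(X_n(a,b))_{a,b\in S}$ of modules with $X_0=k_S$, operators $\theta^*:X_n\to X_m$ for $\theta:[m]\to[n]$ in $\fint$, and natural, coassociative, counital maps $\mu_{p,q}:X_{p+q}\to X_p\otimes X_q$. Quivers are tensored over $S$. The operators are generated by the inner faces $d_j$ and the degeneracies $s_i$. We call $X$ \emph{flat} if all $X_n(a,b)$ are flat. A property holds \emph{locally} if it holds for each pair of vertices or objects. We abbreviate ``von Neumann regular'' to \emph{regular}.

\item The category $\TM$ is cocomplete, and linearisation $\tF:\SSet\to\TM$ has a right-adjoint $\tU$ \cite[Proposition 2.2]{LM20}. We write $h_k$ for the left-adjoint of the nerve $N_k$ of linear categories. If $X\in\QCat_k$, then $\tU X$ is a quasi-category whose homotopy category underlies $h_kX$ \cite[\S5]{LM24}.

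\item We write $\dgc$ for the category of small non-negatively graded dg-categories, and $\scat$ for that of small categories enriched in simplicial modules. Both carry their Dwyer--Kan model structures \cite{Tab07}, \cite{Mur15}. These are combinatorial, and all objects are fibrant. A weak equivalence, or \emph{quasi-equivalence}, is a local quasi-isomorphism which is essentially surjective on $H_0$. The cofibrations are generated by adjoining an object and by attaching a cofibration to a hom-object. Attaching a trivial cofibration to a hom-object gives a trivial cofibration. Cofibrant objects are retracts of free ones, so their hom-modules are projective and their unit maps $k\to B(a,a)_0$ split.

Normalisation $N_\bullet:\scat\to\dgc$ is a right Quillen equivalence \cite{Tab07}. The inverse Dold--Kan functor gives $\Gamma:\dgc\to\scat$ with $N_\bullet\Gamma\cong\id$ \cite{SS03}.

\item We use the following facts about $\Ndg$, for $B\in\dgc$ \cite[\S3 and Propositions 3.16, 4.18, Corollary 4.17]{LM20}. The templicial module $\Ndg B$ is a Frobenius templicial module and a quasi-category in modules. It satisfies $(\Ndg B)_1=B_0$, and each $(\Ndg B)_n$ is a direct sum of tensor products of the quivers $B_i$. We have $h_k\Ndg B=H_0B$, and $\Ndg B=N_kB$ when $B$ is concentrated in degree $0$.
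\end{enumerate}

\section{Cells and wings in templicial modules}

In this section we set up the lifting properties used throughout. In \S\ref{sec:attach} we construct the attachments that represent them. In \S\ref{sec:mapping} we express trivial fibrations and equivalences through mapping complexes, and in \S\ref{sec:split} we describe a class of cofibrations. The ring $k$ is arbitrary.

\subsection{Attaching cells and wings}\label{sec:attach}

Let $X$ be a templicial module and $n\geq1$. An \emph{$n$-wing} is a family $x_p\in (X_p\otimes X_{n-p})(a,b)$, $0<p<n$, such that
\[
(\id\otimes\mu_{q-p,n-q})x_p=(\mu_{p,q-p}\otimes\id)x_q\qquad(p<q).
\]
An \emph{$n$-boundary} is an $n$-wing together with elements $y_j\in X_{n-1}(a,b)$, $0<j<n$, such that
\begin{equation}\label{eq:boundary}
d_{j'-1}y_j=d_jy_{j'}\quad(j<j'),\qquad
\mu_{p,n-1-p}\,y_j=\begin{cases}(d_j\otimes\id)x_{p+1}&j\leq p,\\ (\id\otimes d_{j-p})x_p&j>p,\end{cases}
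\end{equation}
for $0<p<n-1$. These form quivers $W_nX$ and $M_nX$, with $W_1X=M_1X=0$. Every $z\in X_n$ has a wing $(\mu_{p,n-p}z)_p$ and a boundary, in which $y_j=d_jz$. By \cite[Proposition 4.12]{LM20}, $X$ is a quasi-category in modules if and only if $X_n\to W_nX$ is surjective for all $n\geq2$. We use this criterion without further mention.

\begin{Con}\label{con:attach}
Let $P$ be a quiver on the vertices of $X$, and let $\xi=(x_p):P\to W_nX$ be a quiver map. Put
\[
X\langle\xi\rangle_m=X_m\oplus\bigoplus_{\theta:[m]\to[n]\text{ in }\fint}\theta^*P,
\]
where $\theta^*P$ is a copy of $P$, with the evident action of $\fint$. For $z\in P(a,b)$, put $x_0(z)=a\otimes z$ and $x_n(z)=z\otimes b$. Cutting $\theta$ at $p$ gives $\theta=\theta_1+\theta_2$, and we set
\[
\mu_{p,m-p}(\theta^*z)=(\theta_1^*\otimes\theta_2^*)\,x_{\theta(p)}(z).
\]
This is natural and counital by construction. Naturality reduces coassociativity to the case $\theta=\id$, where it is the wing condition. We call $X\to X\langle\xi\rangle$ a \emph{wing attachment}.

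For $\xi=(x_p,y_j):P\to M_nX$, let $X[\xi]$ be the quotient of $X\langle(x_p)\rangle$ by the relations $\theta^*d_jz=\theta^*y_j(z)$. The second equation in \eqref{eq:boundary} shows that $\mu$ descends to the quotient. The first shows that
\[
X[\xi]_m=X_m\oplus\bigoplus_{\sigma:[m]\twoheadrightarrow[n]}\sigma^*P.
\]
We call $X\to X[\xi]$ a \emph{cell attachment}. An attachment is \emph{elementary} if $P$ is a single copy of $k$.
\end{Con}

To extend $f:X\to Y$ over $X\langle\xi\rangle$, respectively $X[\xi]$, is to give a quiver map $P\to f^*Y_n$ with wing, respectively boundary, $f\xi$. Every wing attachment is a finite composite of cell attachments: attach the $\theta^*P$ with $\theta$ injective, in order of dimension.

\begin{Def}
A morphism $f:X\to Y$ \emph{lifts $n$-wings} if all maps
\[
X_n(a,b)\to W_nX(a,b)\times_{W_nY(fa,fb)}Y_n(fa,fb)
\]
are surjective. It \emph{lifts $n$-boundaries} if the same holds with $M_n$ in place of $W_n$. We call $f$
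\begin{itemize}
\item a \emph{wing fibration} if it lifts $n$-wings for all $n\geq2$;
\item a \emph{trivial fibration} if it is surjective on vertices and lifts $n$-boundaries for all $n\geq1$;
\item a \emph{cofibration} if it has the left lifting property against trivial fibrations;
\item a \emph{wing extension} if it is a transfinite composite of elementary wing attachments with $n\geq2$.
\end{itemize}
\end{Def}

Cell attachments with $P$ locally projective are cofibrations, and hence so are wing extensions. The terminal templicial module has one vertex and is zero in positive dimensions. Thus $X\in\QCat_k$ if and only if the map to the terminal object is a wing fibration. Consequently, the source of a wing fibration is in $\QCat_k$ whenever its target is.

\begin{Lem}\label{lem:factor}
The category $\TM$ is locally presentable. The cofibrations are generated by a set $I$ consisting of $\emptyset\to\tF\Delta^0$ and of elementary cell attachments. Every morphism factors functorially as a cofibration followed by a trivial fibration, and also as a wing extension followed by a wing fibration.
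\end{Lem}
\begin{proof}
Graded quivers with varying vertex sets form a locally presentable category, and the tensor product over the vertex set commutes with filtered colimits. Templicial modules arise from this category by inserting structure maps and imposing equations. So $\TM$ is accessible \cite[2.72, 2.76]{AR94}, with filtered colimits computed on underlying quivers. Being cocomplete, it is locally $\lambda$-presentable for some $\lambda$.

The functors $W_n$ and $M_n$ are finite limits of tensor products, so they commute with filtered colimits. Hence each wing or boundary in $X$ comes from a $\lambda$-presentable object $X'\to X$. By the universal property, the corresponding elementary attachment is a pushout of one with source $X'$. Now apply the small object argument to the two resulting sets of attachments.
\end{proof}

\subsection{Mapping complexes}\label{sec:mapping}

The \emph{mapping complex} $KX(a,b)$ has in degree $n-1\geq0$ the module of \emph{primitive} $n$-simplices
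\[
\ker\big(X_n(a,b)\to W_nX(a,b)\big),
\]
with differential $\sum_{j=1}^{n-1}(-1)^{j-1}d_j$. It is the unnormalised chain complex of the augmented simplicial module $\mathcal{K}(X)(a,b)$ of \cite[Construction 3.12]{LM20}, whose definition does not involve a Frobenius structure.

\begin{Lem}\label{lem:trivfib}
For $f:X\to Y$ surjective on vertices, the following are equivalent.
\begin{enumerate}[(1)]
\item $f$ is a trivial fibration.
\item $f$ lifts $n$-wings for all $n\geq1$, and $\ker Kf$ is locally acyclic.
\item $f$ is a wing fibration, and $Kf$ is a local quasi-isomorphism.
\end{enumerate}
\end{Lem}
\begin{proof}
A trivial fibration lifts $n$-wings for all $n\geq 1$, since wing attachments are composites of cell attachments. Assume that $f$ has this wing lifting property. Given a lifting problem for a boundary, solve the wing part and subtract the solution. This reduces to problems in which the $x_p$ and the simplex of $Y$ vanish. Such a problem asks to fill a sphere $(y_j)$ in the augmented simplicial module $L=\ker\mathcal{K}(f)$. All these spheres can be filled if and only if $L_{\geq0}\to L_{-1}$ is a trivial Kan fibration, that is, if and only if the chain complex of $L$ is acyclic. This proves $(1)\Leftrightarrow(2)$.

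Lifting $n$-wings makes $Kf$ surjective in degree $n-1$, and for $n=1$ the two properties coincide. A quasi-isomorphism of non-negative complexes which is surjective in positive degrees is also surjective in degree $0$. This proves $(2)\Leftrightarrow(3)$.
\end{proof}

\begin{Lem}\label{lem:equiv}
A morphism $f$ of $\QCat_k$ is an equivalence if and only if $Kf$ is a local quasi-isomorphism and $h_kf$ is essentially surjective.
\end{Lem}
\begin{proof}
It suffices to identify the homotopy groups of the right mapping space of $\tU X$ from $a$ to $b$ naturally with $H_*KX(a,b)$. By the description of $\tU$ in \cite[Proposition 2.2]{LM20}, an $n$-simplex of this space is a family $\alpha_i\in X_{n+1-i}(a,b)$, $0\leq i\leq n$, with
\[
\mu_{j-i,n+1-j}\,\alpha_i=s_0^{j-i}(a)\otimes\alpha_j\qquad(i<j).
\]
So the mapping space is a simplicial module. Its $0$th face forgets $\alpha_0$, and therefore has as kernel the primitive elements $\alpha_0\in X_{n+1}(a,b)$. On this kernel the $j$th face is the inner face $d_j$. Hence the Moore complex consists in degree $n$ of the primitive $\alpha_0$ killed by $d_1,\dots,d_{n-1}$, with differential $d_n$. Up to signs, this is the Moore subcomplex of $KX(a,b)$.
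\end{proof}

In particular, trivial fibrations in $\QCat_k$ are equivalences.

\subsection{Split units}\label{sec:split}

We say that $X$ has \emph{split units} if each $s_0:k\to X_1(a,a)$ is split injective. For $n\geq1$, put $\overline X_n=X_n/\sum_i s_iX_{n-1}$. The following variant of the Eilenberg--Zilber lemma of \cite{LM24} is proved in Appendix \ref{app}.

\begin{Lem}\label{lem:EZ}
Let $X$ have split units. Then $X_n\to\overline X_n$ splits. If $P_n\subseteq X_n$ is the image of any section and $P_0=X_0$, then
\[
X_m=\bigoplus_{\sigma:[m]\twoheadrightarrow[n]}\sigma^*P_n,
\]
and each $\sigma^*$ is injective on $P_n$.
\end{Lem}

\begin{Cor}\label{cor:skeleton}
Let $i:X\to Y$ be injective on vertices, where $X$ and $Y$ have split units. Suppose that each $\overline X_n\to\overline Y_n$ is locally split injective, with cokernel $P'_n$. Then $Y$ is obtained from $X$ by adjoining vertices and then attaching the cells $P'_1,P'_2,\dots$ in turn. In particular, $i$ is a cofibration if the $P'_n$ are locally projective.
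\end{Cor}
\begin{proof}
Choose sections for $X$ and enlarge them to sections for $Y$, with images $P_n\oplus P'_n$. Let $Y^{(0)}$ be $X$ with the missing vertices adjoined. Suppose that $Y^{(n-1)}\to Y$ has been constructed and is an isomorphism in dimensions below $n$. Attach $P'_n$ along $P'_n\to M_nY=M_nY^{(n-1)}$ to obtain $Y^{(n)}\to Y$. By Lemma \ref{lem:EZ}, this is an isomorphism in dimensions at most $n$.
\end{proof}

For example, $\tF$ takes monomorphisms to cofibrations.

\section{The cobar construction}

We now turn to the left-adjoint $\Omega$ of the templicial dg-nerve. After describing it in \S\ref{sec:cobar}, we show in \S\ref{sec:key} that it computes the mapping complexes of sufficiently flat quasi-categories in modules.

\subsection{The left-adjoint of the dg-nerve}\label{sec:cobar}

Let $\Cob X$ be the free non-unital graded category on symbols $[x]$ of degree $n-1$, linear in $x\in X_n(a,b)$, for $n\geq1$. Equip it with the derivation
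\begin{equation}\label{eq:D}
D[x]=\sum_{j=1}^{n-1}(-1)^{j-1}\big([d_jx]-[x'_j][x''_j]\big),\qquad \mu_{j,n-j}x=x'_j\otimes x''_j,
\end{equation}
where summation over the tensor factors is understood. Think of a word $[x_1]\cdots[x_\ell]$ as a necklace with $\ell$ beads, and call the endpoints of the beads \emph{joints}. The \emph{length} of the word is $\ell$, and its \emph{weight} is the sum of the dimensions of the $x_i$. Then $D=d-\delta$, where $d$ deletes a non-joint and $\delta$ cuts the necklace at a non-joint. In both cases the $r$th non-joint contributes with sign $(-1)^{r-1}$. The templicial identities give $d^2=\delta^2=d\delta+\delta d=0$. The words of length one killed by $\delta$ form the subcomplex $KX$.

Let $\Omega X$ be obtained from $\Cob X$ by adjoining identities and imposing
\begin{equation}\label{eq:relations}
[s_0a]=1_a,\qquad [s_ix]=0\quad(x\in X_n,\ n\geq1).
\end{equation}
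By \eqref{eq:D}, these relations generate an ideal stable under $D$. According to \cite[Proposition 3.21]{LM20}, a morphism $X\to\Ndg B$ is a map on vertices together with maps $\beta_n:X_n\to B_{n-1}$ satisfying precisely \eqref{eq:D} and \eqref{eq:relations}. We thus have an adjunction
\[
\Omega:\TM\rightleftarrows\dgc:\Ndg,
\]
and $H_0\Omega=h_k$. By \cite[Proposition 3.14]{LM20} we have $\mathcal{K}(\Ndg B)=\Gamma^+B$, the augmented Dold--Kan construction, on which $\beta$ is the projection onto the top component. Hence
\begin{equation}\label{eq:KN}
K\Ndg B\to\Omega\Ndg B\to B\quad\text{is a local quasi-isomorphism.}
\end{equation}

If $X$ has split units, Lemma \ref{lem:EZ} shows that $\Omega X$ is the free graded category on the quivers $P_n$, $n\geq1$, placed in degree $n-1$.

\begin{Lem}\label{lem:Omega}
The functor $\Omega$ preserves cofibrations and takes wing extensions to trivial cofibrations.
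\end{Lem}
\begin{proof}
An elementary cell attachment freely adjoins one generator with prescribed differential. This proves the first claim.

An elementary wing attachment with $n\geq2$ adjoins the generators $[\theta^*z]$ with $\theta$ injective, and $\delta[\theta^*z]$ lies in $\Omega X$. If $\theta(1)=1$, then $D[\theta^*z]$ equals $[d_1\theta^*z]$ plus an element of $\Omega X$ plus a combination of generators whose indexing map has $1$ in its image. So the elements $[\theta^*z]$ and $D[\theta^*z]$ with $\theta(1)=1$ are also free generators. We have therefore adjoined a contractible complex of free modules.
\end{proof}

Recall from \cite[Definition 4.1]{LM20} that $X$ is \emph{deg-projective} if each latching map $X^{deg}_n\to X_n$ is split injective with locally projective cokernel.

\begin{Prop}\label{prop:cofibrant}
The following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is deg-projective.
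\item $X$ has split units and all $\overline X_n$ are locally projective.
\item $\emptyset\to X$ is a cofibration.
\item $\Omega X$ is cofibrant.
\end{enumerate}
In this case $X$ is flat. Moreover, $\Ndg B$ is deg-projective for every cofibrant $B$.
\end{Prop}
\begin{proof}
Since $X_1^{deg}=X_0$, (1) implies (2). The converse and flatness follow from Lemma \ref{lem:EZ}. Corollary \ref{cor:skeleton} gives $(2)\Rightarrow(3)$, and Lemma \ref{lem:Omega} gives $(3)\Rightarrow(4)$.

Assume (4). The unit $k\to X_1(a,a)\to\Omega X(a,a)_0$ splits, so $X$ has split units. Then $\overline X_n$ is a direct summand of the locally projective quiver $(\Omega X)_{n-1}$, which gives (2).

Finally, for cofibrant $B$, the templicial module $\Ndg B$ has split units and is locally projective in each dimension, by \S\ref{sec:conventions}. So it satisfies (2).
\end{proof}

The proof of the next result is a separate combinatorial argument, which we give in Appendix \ref{app}.

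\begin{Prop}\label{prop:reduce}
If $X$ has split units, or if $k$ is regular, then $\Cob X\to\Omega X$ is a local quasi-isomorphism.
\end{Prop}

\subsection{Cobar complexes of wing fibrations}\label{sec:key}

Let $C^X_n(a,b)$ be the weight $n$ part of $\Cob X(a,b)$, regarded as a cochain complex graded by length, with differential $\delta$. Its first cohomology is the module of primitive $n$-simplices. Its $2$-cocycles are the elements $\sum_p(-1)^{p-1}x_p$ with $(x_p)$ a wing. Thus filling wings is a statement about $H^2$. Under a flatness assumption it controls all higher cohomology as well.

\begin{Prop}\label{prop:key}
Let $f:X\to Y$ be a morphism of flat templicial modules which is surjective on vertices and lifts $n$-wings for all $n\geq1$. Then $\Cob f$ is locally surjective, and $\ker Kf\to\ker\Cob f$ is a local quasi-isomorphism.
\end{Prop}
\begin{proof}
Write $\bar a=fa$. For vertices $a$ of $X$ and $b'$ of $Y$, consider the words whose first letter is in $X$ and whose other letters are in $Y$:
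\[
G_n(a,b')=\bigoplus_{\bar c=b'}X_n(a,c)\ \oplus\bigoplus_{0<q<n}\ \bigoplus_c X_q(a,c)\otimes C^Y_{n-q}(\bar c,b').
\]
This is a cochain complex, whose differential cuts a word and then applies $f$ to all letters but the first. The map induced by $f$ factors as
\[
C^X_n(a,b)\xrightarrow{\ \pi\ }G_n(a,\bar b)\xrightarrow{\ \rho\ }C^Y_n(\bar a,\bar b).
\]
Put $F_n(a,b)=\ker\rho\pi$, $F'_n(a,b)=\ker\pi$ and $F''_n(a,b')=\ker\rho$. We prove by induction on $n$, for all vertices simultaneously, that
\begin{equation}\label{eq:induction}
\rho\pi\text{ is surjective},\qquad H^\ell F_n=H^\ell F''_n=0\quad(\ell\geq2).
\end{equation}
Assume this in all weights below $n$. As $f$ is surjective on vertices, $\rho$ is surjective in those weights too. In weight $n$, both $\pi$ and $\rho$ are then surjective in lengths at least $2$. In these lengths we have an exact sequence
\begin{equation}\label{eq:FFF}
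0\to F'_n(a,b)\to F_n(a,b)\to F''_n(a,\bar b)\to0.
\end{equation}

Filter $F'_n$ by the dimension $q$ of the first letter. Since $X$ is flat, the graded pieces are
\[
\bigoplus_cX_q(a,c)\otimes F_{n-q}(c,b),\qquad 0<q<n.
\]
By induction and flatness, they have cohomology only in length $2$. Hence $H^\ell F'_n=0$ for $\ell\geq3$.

Next filter $F''_n$ by the dimension $q$ of the last letter. The piece with $q=n$ lies in length $1$. Since $Y$ is flat, the other pieces are
\[
\bigoplus_{c'}F''_{n-q}(a,c')\otimes Y_q(c',b'),\qquad 0<q<n,
\]
and again they have cohomology only in length $2$. Hence $H^\ell F''_n=0$ for $\ell\geq3$. By \eqref{eq:FFF}, also $H^\ell F_n=0$ for $\ell\geq3$.

Lifting wings over $0\in Y_n$ says exactly that $H^2F_n=0$. Now let $\psi\in F''_n(a,b')$ be a $2$-cocycle, and choose $b$ over $b'$. Since $H^3F'_n=0$, the sequence \eqref{eq:FFF} allows us to lift $\psi$ to a cocycle of $F_n(a,b)$. This cocycle is a coboundary, and hence so is $\psi$. Thus $H^2F''_n=0$.

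Finally, let $y\in Y_n(\bar a,\bar b)$. Since $H^3F_n=0$, the $2$-cocycle $\delta y$ lifts to a $2$-cocycle of $C^X_n(a,b)$. Lifting this wing produces a preimage of $y$. This completes the proof of \eqref{eq:induction}.

Filter $\ker\Cob f$ by weight. The filtration is bounded below and exhaustive, and the graded differential is $-\delta$. By \eqref{eq:induction}, the inclusion of $\ker Kf=\bigoplus_nH^1F_n$ is a quasi-isomorphism on the graded pieces, and hence a quasi-isomorphism.
\end{proof}

To treat two situations at once, we call $X$ \emph{tame} if $X$ is deg-projective or $k$ is regular. A tame $X$ is flat and satisfies the conclusion of Proposition \ref{prop:reduce}. The target of a cofibration with tame source is tame. Let $J$ denote the nerve of the contractible groupoid with two objects.

\begin{Cor}\label{cor:tame}
\begin{enumerate}[1.]
\item\label{it:tf} The functor $\Omega$ takes trivial fibrations between tame objects to quasi-equivalences.
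\item\label{it:K} If $X\in\QCat_k$ is tame, then $KX\to\Omega X$ is a local quasi-isomorphism. Consequently, a morphism $f$ between tame objects of $\QCat_k$ is an equivalence if and only if $\Omega f$ is a quasi-equivalence.
\item\label{it:unit} If $X\in\QCat_k$ is tame, then the unit $X\to\Ndg\Omega X$ is an equivalence.
\item\label{it:counit} If $\Ndg B$ is tame, then the counit $\Omega\Ndg B\to B$ is a quasi-equivalence.
\item\label{it:J} The functor $\Omega\tF$ takes a vertex $\Delta^0\to J$ to a trivial cofibration.
\end{enumerate}
\end{Cor}
\begin{proof}
The first statement follows from Lemma \ref{lem:trivfib} and Propositions \ref{prop:reduce} and \ref{prop:key}. For the second, we may assume that $X$ is non-empty. Apply Proposition \ref{prop:key} to the map to the terminal object, and use Proposition \ref{prop:reduce}, Lemma \ref{lem:equiv} and $H_0\Omega=h_k$. The unit and counit are bijective on objects, so the third and fourth statements follow from the second and \eqref{eq:KN}. Lastly, $\tF J$ is deg-projective and is the nerve of the linearised groupoid. So the fifth statement follows from the fourth.
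\end{proof}

\section{Quasi-categories in modules versus dg-categories}

This section contains the positive results. In \S\ref{sec:all} we compare the two homotopy theories over an arbitrary ring. In \S\ref{sec:model} we construct the model structure over a regular ring, and in \S\ref{sec:hc} we pass to the homotopy coherent nerve.

\subsection{Strictification over an arbitrary ring}\label{sec:all}

\begin{Thm}\label{thm:equivalence}
For every commutative ring $k$, the functor $\Ndg:\dgc\to\QCat_k$ takes quasi-equivalences to equivalences and induces an equivalence of $\infty$-categorical localisations.
\end{Thm}
\begin{proof}
The first assertion follows from \eqref{eq:KN} and Lemma \ref{lem:equiv}. By Lemma \ref{lem:factor}, there is a natural trivial fibration $QX\to X$ with $QX$ deg-projective. If $X\in\QCat_k$, then $QX\in\QCat_k$ and this map is an equivalence. By Corollary \ref{cor:tame}, the functor $\Omega Q$ takes equivalences to quasi-equivalences, and we have natural equivalences
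\[
X\leftarrow QX\to\Ndg\Omega QX.
\]
For $B\in\dgc$, the natural dg-functor $\Omega Q\Ndg B\to B$ is surjective on objects. Its composite with the local quasi-isomorphism $KQ\Ndg B\to\Omega Q\Ndg B$ equals $KQ\Ndg B\to K\Ndg B\to B$, which is a local quasi-isomorphism by Lemma \ref{lem:trivfib} and \eqref{eq:KN}. So it is a quasi-equivalence. Hence $\Omega Q$ and $\Ndg$ induce mutually inverse equivalences.
\end{proof}

The next proposition adapts a factorisation argument familiar from ordinary quasi-categories.

\begin{Prop}\label{prop:extension}
Let $i:X\to Y$ be a cofibration such that $X$ is tame and $\Omega i$ is a quasi-equivalence. Then there is a wing extension $j:Y\to Y'$ such that $ji$ is a retract, under $X$, of a composite
\[
X\to X'\to X'',
\]
where the first map is a pushout of a coproduct of copies of $\tF\Delta^0\to\tF J$ and the second is a wing extension. In particular, every morphism from $X$ to a quasi-category in modules extends along $i$.
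\end{Prop}
\begin{proof}
Choose a wing extension $j$ with $Y'\in\QCat_k$. By Lemma \ref{lem:Omega}, $\Omega(ji)$ is a quasi-equivalence. So each vertex $b$ of $Y'$ is isomorphic in $h_kY'$ to the image of some vertex $a_b$ of $X$. By Joyal's theorem \cite{Joy02}, the isomorphism is realised by a map $J\to\tU Y'$. Glue one copy of $\tF J$ to $X$ at $a_b$ for every $b$. We obtain a morphism $X'\to Y'$ which is surjective on vertices. Factor it as a wing extension $X'\to X''$ followed by a wing fibration $f:X''\to Y'$.

Both $X''$ and $Y'$ are tame objects of $\QCat_k$. By Lemma \ref{lem:Omega} and Corollary \ref{cor:tame}.\ref{it:J}, $\Omega X\to\Omega X''$ is a quasi-equivalence, and hence so is $\Omega f$. By Corollary \ref{cor:tame}.\ref{it:K}, $Kf$ is a local quasi-isomorphism. Thus $f$ is a trivial fibration by Lemma \ref{lem:trivfib}. Lifting $ji$ against $f$ gives a section of $f$ under $X$, as required.

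For the last assertion, note that $X'$ retracts onto $X$, and that morphisms to a quasi-category in modules extend along wing extensions.
\end{proof}

\begin{Thm}\label{thm:retract}
A deg-projective templicial module $X$ is a quasi-category in modules if and only if it is a retract of a templicial module admitting a Frobenius structure. In that case the unit $\eta:X\to\Ndg\Omega X$ has a retraction.
\end{Thm}
\begin{proof}
Frobenius templicial modules lie in $\QCat_k$ \cite[Theorem 4.14]{LM20}, and $\QCat_k$ is closed under retracts.

Conversely, let $X\in\QCat_k$ and put $Y=\Ndg\Omega X$. By Proposition \ref{prop:cofibrant}, $Y$ is deg-projective. The map $\beta_n:Y_n\to(\Omega X)_{n-1}$, followed by the projection onto the generators $P_n\cong\overline X_n$, induces a retraction of $\overline X_n\to\overline Y_n$. So $\eta$ is a cofibration by Corollary \ref{cor:skeleton}. By Corollary \ref{cor:tame}, $\eta$ is an equivalence and $\Omega\eta$ is a quasi-equivalence. Proposition \ref{prop:extension} now extends $\id_X$ along $\eta$.
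\end{proof}

If $r$ is such a retraction and $Z$ is the Frobenius structure of $Y$, then the maps $rZ^{p,q}(\eta\otimes\eta)$ form a nonassociative Frobenius structure on $X$. This recovers \cite[Proposition 4.4]{LM20} for modules.

\subsection{The model structure}\label{sec:model}

\begin{Thm}\label{thm:model}
Let $k$ be regular. Then $\TM$ has a combinatorial model structure with the cofibrations of \S\ref{sec:attach}, in which $f$ is a weak equivalence if and only if $\Omega f$ is a quasi-equivalence. It has the following properties.
\begin{enumerate}[1.]
\item The cofibrant objects are the deg-projective templicial modules.
\item The fibrant objects are the quasi-categories in modules, and the weak equivalences between them are the equivalences.
\item The adjunction $\Omega\dashv\Ndg$ is a Quillen equivalence.
\item The functor $\tF$ is left Quillen for the Joyal model structure.
\end{enumerate}
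\end{Thm}
\begin{proof}
We apply Smith's theorem \cite[Proposition A.2.6.8]{Lur09}. It produces a combinatorial model structure from a locally presentable category, a set $I$ of maps and a class $\mathcal{W}$ satisfying two-out-of-three, under three conditions:
\begin{enumerate}[(a)]
\item $\mathcal{W}$ is an accessible, accessibly embedded subcategory of the arrow category;
\item the $I$-cofibrations in $\mathcal{W}$ are closed under retracts, pushouts and transfinite composition;
\item maps with the right lifting property against $I$ belong to $\mathcal{W}$.
\end{enumerate}
Take $I$ from Lemma \ref{lem:factor}, and let $\mathcal{W}$ be the preimage under $\Omega$ of the quasi-equivalences. Condition (a) holds because $\dgc$ is combinatorial and $\Omega$ preserves colimits \cite[A.2.6.5, A.2.6.6]{Lur09}. Condition (b) holds because $\Omega$ preserves colimits and cofibrations. All objects are tame, so (c) is Corollary \ref{cor:tame}.\ref{it:tf}.

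The first property is Proposition \ref{prop:cofibrant}. An elementary wing attachment with $n\geq2$ is a trivial cofibration. If its source is fibrant, it has a retraction, which fills the wing. So fibrant objects lie in $\QCat_k$. The converse is Proposition \ref{prop:extension}, and Corollary \ref{cor:tame}.\ref{it:K} completes the second property. The third follows because $\Omega$ preserves cofibrations, creates weak equivalences, and has a counit which is a quasi-equivalence.

For the fourth property, we know that $\tF$ preserves cofibrations. It suffices to check that it takes the inner horn inclusions and $\Delta^0\to J$ to trivial cofibrations, since these maps detect fibrations between quasi-categories \cite[Proposition 7.15]{JT07}. For $J$ this is Corollary \ref{cor:tame}.\ref{it:J}. Applying $\Omega\tF$ to $\Lambda^n_j\subset\Delta^n$ adjoins two generators $[z]$ and $[d_jz]$, and the second may be replaced by $D[z]$.
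\end{proof}

\subsection{The homotopy coherent nerve}\label{sec:hc}

Let $\CC$ be the left-adjoint of $\Nhc:\scat\to\TM$. For $n\geq1$, let $\square^{n-1}\cong(\Delta^1)^{n-1}$ be the nerve of the poset of subsets $\{0,n\}\subseteq U\subseteq[n]$, and let $\square^{-1}$ be a point. The category $\fint$ acts on these cubes by taking images.

Unwinding the definition in \cite[\S4.2]{LM24}, a morphism $X\to\Nhc\mathcal{B}$ consists of a map $f$ on vertices and maps of simplicial modules
\begin{equation}\label{eq:hc}
\beta_n:X_n(a,b)\otimes k\square^{n-1}\to\mathcal{B}(fa,fb)\qquad(n\geq0)
\end{equation}
subject to three conditions. The map $\beta_0$ is the unit. We have $\beta_m(\theta^*x\otimes-)=\beta_n(x\otimes\theta(-))$ for $\theta$ in $\fint$. Finally, on the face $\{U\ni j\}\cong\square^{j-1}\times\square^{n-j-1}$, the map $\beta_n$ is given by applying $\mu_{j,n-j}$, then $\beta_j\otimes\beta_{n-j}$, then composition.

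The dg-nerve has the same description with $(N_\bullet k\Delta^1)^{\otimes(n-1)}$ in place of $k\square^{n-1}$. Restriction along the shuffle map gives a natural comparison map \cite{Mer24}
\[
c:\Nhc\mathcal{B}\to\Ndg N_\bullet\mathcal{B},
\]
which is an isomorphism when $\mathcal{B}$ is a linear category. It is known that $\tU c$ is a trivial Kan fibration \cite{Mer24}, \cite[Tag 00SV]{Ker}. The second part of the next lemma is the templicial form of that argument.

\begin{Lem}\label{lem:hc}
Let $k$ be arbitrary.
\begin{enumerate}[1.]
\item The functor $\CC$ preserves cofibrations. It takes wing extensions and $\tF\Delta^0\to\tF J$ to trivial cofibrations.
\item The map $c$ is a trivial fibration.
\item If $\CC X$ is cofibrant, then $X$ is deg-projective.
\end{enumerate}
\end{Lem}
\begin{proof}
1. An extension of \eqref{eq:hc} over $X\langle\xi\rangle$ is determined by a map on $P\otimes k\square^{n-1}$. This map is subject only to being prescribed on the union $\sqcap$ of the faces $\{U\ni j\}$, $0<j<n$. For $X[\xi]$ it is also prescribed on the faces $\{U\not\ni j\}$. Hence $\CC$ turns these attachments into the attachment of $P\otimes k\square^{n-1}$ along $P\otimes k\sqcap$ and along $P\otimes k\partial\square^{n-1}$, respectively. For $n\geq2$, the simplicial set $\sqcap$ is the nerve of a poset with a largest element, so it is contractible. This proves the claims about cofibrations and wing extensions. For $J$, note that $\CC\tF$ is the linearisation of the classical functor $\mathfrak{C}$, and that $\mathfrak{C}\Delta^0\to\mathfrak{C}J$ is a Dwyer--Kan equivalence.

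2. The map $c$ is bijective on vertices. By the description just given, lifting an $n$-boundary amounts to extending a chain map from the subcomplex
\[
N_\bullet k\partial\square^{n-1}\oplus k\omega\subseteq N_\bullet k\square^{n-1}.
\]
Here $\omega$ is the signed sum of the top-dimensional simplices. It generates the homology of $(\square^{n-1},\partial\square^{n-1})$. The quotient by this subcomplex is therefore a bounded acyclic complex of free modules, so the subcomplex is a retract.

3. As in Proposition \ref{prop:cofibrant}, $X$ has split units. Apply Corollary \ref{cor:skeleton} to $\emptyset\to X$. It shows that in simplicial degree $m$, the category $\CC X$ is free on the quiver
\[
\bigoplus_{n\geq1}\overline X_n\otimes k\big(\square^{n-1}_m\setminus\partial\square^{n-1}_m\big).
\]
So $\overline X_n$ is a direct summand of $(\CC X)_{n-1}$ and is locally projective.
\end{proof}

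\begin{Thm}\label{thm:hc}
Let $k$ be regular. For the model structure of Theorem \ref{thm:model}, the adjunction $\CC\dashv\Nhc$ is a Quillen equivalence, and $\CC$ preserves and reflects all weak equivalences.
\end{Thm}
\begin{proof}
Let $i$ be a trivial cofibration, and choose $j$ as in Proposition \ref{prop:extension}. By Lemma \ref{lem:hc}, both $\CC(j)$ and $\CC(ji)$ are trivial cofibrations. Hence the cofibration $\CC(i)$ is trivial too, and the adjunction is Quillen. Since $c$ is a natural weak equivalence, the right derived functor of $\Nhc$ is that of $\Ndg N_\bullet$, which is an equivalence.

For the last claim it suffices to show that the natural dg-functor $\Omega X\to N_\bullet\CC X$, which is the identity on objects, is a local quasi-isomorphism. For cofibrant $X$ this follows from the two Quillen equivalences. In general, both sides commute with localisation of $k$, so we may assume that $k$ is a field. Every vertex $a$ with $s_0a=0$ is a zero object on both sides. By the presentations \eqref{eq:relations} and \eqref{eq:hc}, the remaining objects span $\Omega X^\circ$ and $N_\bullet\CC X^\circ$. Here $X^\circ$ is the restriction of $X$ to the vertices with $s_0a\neq0$, described in Appendix \ref{app}. It is cofibrant by Proposition \ref{prop:cofibrant}.
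\end{proof}

\section{An obstruction over non-regular rings}

In this section we fix $t\in k$ with $t\notin t^2k$, and write $k/t$ for $k/tk$. In \S\ref{sec:example} we construct two templicial modules $Y\subset E$, where $E$ arises from $Y$ by filling inner horns. In \S\ref{sec:obstruction} we use them to rule out the model structure.

\subsection{A simplex with two torsion edges}\label{sec:example}

Call a simplex $\sigma$ of $\Delta^4$ \emph{torsion} if its image is $\{0,1\}$ or $\{3,4\}$. Let $E$ be the quotient of $\tF\Delta^4$ by the elements $t\sigma$ with $\sigma$ torsion. Inner faces and degeneracies preserve torsion simplices, and every cut of a torsion simplex has a torsion half. So $E$ is a templicial module. Let $Y\subset E$ be spanned by the simplices of the spine of $\Delta^4$. Then $A=\Omega Y$ is the free linear category on the quiver
\[
0\xrightarrow{\ k/t\ }1\xrightarrow{\ k\ }2\xrightarrow{\ k\ }3\xrightarrow{\ k/t\ }4.
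\]

\begin{Lem}\label{lem:E}
We have $E\in\QCat_k$ and $H_1KE(0,4)=0$.
\end{Lem}
\begin{proof}
The complexes $C^E_n$ split as direct sums over the $n$-simplices $\sigma$ of $\Delta^4$. Fix $\sigma$. For a given set of cuts, the coefficient module of $\sigma$ is $k/t$ if one of the pieces is torsion, and $k$ otherwise. Call $0<p<n$ \emph{free} if the module for the single cut at $p$ is $k$. A wing over $\sigma$ is a family of coefficients $c_p$ such that $c_p$ and $c_q$ agree in the module for the cuts $\{p,q\}$.

Suppose that $p<q$ are both free. If the middle piece $\sigma|_{[p,q]}$ had image $\{0,1\}$, then so would $\sigma|_{[0,q]}$. If it had image $\{3,4\}$, then so would $\sigma|_{[p,n]}$. Hence none of the three pieces is torsion, and $c_p=c_q$ in $k$. So if some $p$ is free, then $c_p\sigma$ fills the wing. If no $p$ is free, then all $c_p$ are equal in $k/t$, and any lift of this value fills it. Thus $E\in\QCat_k$.

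A simplex from $0$ to $4$ has no free position exactly when all its inner vertices lie in $\{1,3\}$. Hence
\[
KE(0,4)_0=k\cdot[04],\qquad KE(0,4)_1=tk\cdot[014]\oplus tk\cdot[034].
\]
The $1$-cycles are the elements $\lambda([034]-[014])$ with $\lambda\in tk$. Such a cycle is the boundary of the primitive element $\lambda[0134]$.
\end{proof}

Let $\tilde A$ be the free dg-category on the same quiver, but with the first module $k/t$ replaced by the complex $T=(tk\hookrightarrow k)$ in degrees $1$ and $0$. Then $H_0\tilde A=A$, and
\[
\tilde A(0,j)=T\quad(1\leq j\leq3),\qquad \tilde A(0,4)=\big(tk/t^2k\xrightarrow{\,0\,}k/t\big).
\]
The other hom-complexes of $\tilde A$ are those of $A$.

\begin{Lem}\label{lem:lift}
Let $Q\to Y$ be a morphism with $Q$ deg-projective. Then the composite $Q\to Y\to\Ndg A$ lifts to $\Ndg\tilde A$.
\end{Lem}
\begin{proof}
We say that an element of $Q_n(a,b)$ lies \emph{over} $(i,j)$ if $a\mapsto i$ and $b\mapsto j$. The given composite corresponds to a map $\beta_1:Q_1\to A$. Since $\beta_1$ factors through $Y_1$, it is supported over the pairs $(i,i)$ and $(i,i+1)$. Using projectivity over $(0,1)$, lift it to a map $\gamma_1:Q_1\to\tilde A_0$ with the same support condition. Writing $m$ for composition, put
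\[
\varepsilon=\gamma_1d_1-m(\gamma_1\otimes\gamma_1)\mu_{1,1}:Q_2\to\tilde A_0.
\]
This map vanishes on degenerate simplices, and over $(i,j)$ when $j\geq i+3$. It also maps to zero in $A$. So it is supported over $(0,1)$ and $(0,2)$, with values in $tk$. There is thus a unique $\gamma_2:Q_2\to\tilde A_1$ supported over these two pairs with $\partial\gamma_2=\varepsilon$, and it vanishes on degenerate simplices. Put $\gamma_n=0$ for $n\geq3$.

The relations \eqref{eq:relations} hold, and \eqref{eq:D} holds for $n\leq2$ by construction. It holds for $n\geq4$ because $\tilde A$ vanishes above degree $1$. For $n=3$ we must show that
\[
\gamma_2(d_1-d_2)-m(\gamma_1\otimes\gamma_2)\mu_{1,2}+m(\gamma_2\otimes\gamma_1)\mu_{2,1}=0.
\]
The left hand side takes values in $1$-cycles, because $D^2=0$. The only non-zero $1$-cycles of $\tilde A$ lie over $(0,4)$. There every term vanishes, by the supports of $\gamma_1$ and $\gamma_2$.
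\end{proof}

\subsection{Non-existence of the model structure}\label{sec:obstruction}

\begin{Thm}\label{thm:obstruction}
Suppose that $k$ is not regular. Let $\TM$ carry a model structure in which $\tU R$ is a quasi-category for every fibrant $R$. Then neither $\Ndg$ nor $\Nhc$ is a right Quillen equivalence.
\end{Thm}
\begin{proof}
Suppose that one of them is. In the given model structure, choose weak equivalences $Q\to Y\to R$ with $Q$ cofibrant and $R$ fibrant. By Proposition \ref{prop:cofibrant} or Lemma \ref{lem:hc}, $Q$ is deg-projective.

In the dg case, put $G=\Omega Q$ and $N(B)=\Ndg B$. In the homotopy coherent case, put $G=N_\bullet\CC Q$ and $N(B)=\Nhc\Gamma B$. In both cases a morphism $Q\to N(B)$ induces a dg-functor $G\to B$. Moreover, by Lemma \ref{lem:hc}, every morphism from a deg-projective object to $\Ndg B$ lifts to $N(B)$. We shall use that a morphism in the homotopy category of $\dgc$ induces a functor between graded homology categories, well defined up to natural isomorphism.

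\emph{Step 1: $H_1G(a,b)=0$ for all $a$ over $0$ and $b$ over $4$.} The inclusion of the spine in $\Delta^4$ is inner anodyne, and $\tU R$ is a quasi-category. So $Y\to R$ extends to $E\to R$. Choose a trivial fibration $E'\to E$ in the sense of \S\ref{sec:attach}, with $E'$ deg-projective, and put $B=\Omega E'$. By Lemmas \ref{lem:E} and \ref{lem:trivfib} and Corollary \ref{cor:tame}.\ref{it:K}, we have $E'\in\QCat_k$, and $H_1B$ vanishes over $(0,4)$. By Theorem \ref{thm:retract}, $E'$ is a retract of $\Ndg B$, and hence of $N(B)$. The map $Q\to E$ lifts to $E'$. Therefore the weak equivalence $Q\to R$ factors as
\[
Q\to E'\to N(B)\to E'\to E\to R.
\]
So $Q\to N(B)$ is a split monomorphism in the homotopy category. By the Quillen equivalence, the same holds for $G\to B$. In particular $G\to B$ is faithful on homology, which proves the claim.

\emph{Step 2: torsion classes in $H_0G$.} For $1\leq i\leq4$, let $A_i\subset A$ be the full subcategory on the objects $i-1$ and $i$. Its nerve $N(A_i)$ is the $i$th edge of $Y$. Apply the left derived functor to $N(A_i)\to Y\to N(A)$. Since the derived counit is invertible, the inclusion $A_i\to A$ factors through $G\to A$ in the homotopy category. These factorisations agree on the common vertices, because the inclusions $N(A_i)\to Y$ do.

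Isomorphic objects of $A$ are equal, and their automorphisms are the units of $k$. After inserting isomorphisms, we thus obtain composable morphisms $\phi_1,\dots,\phi_4$ of $H_0G$ such that $\phi_i$ maps to a generator of the module $A(i-1,i)$, and $t\phi_1=0=t\phi_4$.

\emph{Step 3: a non-zero class in $H_1G$.} Choose representatives $f$ of $\phi_1$ and $g$ of $\phi_2\phi_3\phi_4$. Choose $h$ and $h'$ with $\partial h=tf$ and $\partial h'=tg$. Then
\[
w=hg-fh'
\]
is a $1$-cycle over $(0,4)$. Lemma \ref{lem:lift} gives a dg-functor $\Phi:G\to\tilde A$ over $A$. The elements $\lambda=\Phi f\in k$ and $\lambda'=\Phi g\in k/t$ are units modulo $t$. The differential of $T$ is injective, so $\Phi h=t\lambda$. Also $\Phi h'=0$, since $\tilde A(1,4)_1=0$. Hence
\[
\Phi w=t\lambda\lambda'\in tk/t^2k=H_1\tilde A(0,4).
\]
This element is non-zero because $t\notin t^2k$, contradicting Step 1.
\end{proof}

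Since $\tU$ takes quasi-categories in modules to quasi-categories, Theorems \ref{thm:model}, \ref{thm:hc} and \ref{thm:obstruction} together prove the second theorem of the introduction.

\appendix

\section{Degenerate simplices}\label{app}

We prove the two postponed results, Lemma \ref{lem:EZ} and Proposition \ref{prop:reduce}.

\begin{proof}[Proof of Lemma \ref{lem:EZ}]
Choose a quiver map $\epsilon':X_1\to X_0$ with $\epsilon's_0=\id$. Supplement the inner faces on $X_m$ by $d_m=(\id\otimes\epsilon')\mu_{m-1,1}$. By naturality of $\mu$, the identities
\[
d_{r+1}s_r=\id,\qquad d_{r+1}s_i=s_id_r\quad(i<r)
\]
hold on $X_{m-1}$ for all $0\leq r<m$. Put $V^r_m=\sum_{i<r}s_iX_{m-1}\subseteq X_m$. Since $s_rs_i=s_is_{r-1}$ for $i<r$, we obtain sequences
\[
0\to X_{m-1}/V^r_{m-1}\xrightarrow{\ s_r\ }X_m/V^r_m\to X_m/V^{r+1}_m\to0.
\]
They are split exact, with retraction induced by $d_{r+1}$. In particular, $X_m\to X_m/V^m_m=\overline X_m$ splits. Induction on $m$ and descending induction on $r$ now show that the map
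\[
\bigoplus_{q\geq 0}\ \bigoplus_{r\leq i_1\leq\dots\leq i_q\leq m-q}P_{m-q}\xrightarrow{(s_{i_1}\cdots s_{i_q})}X_m/V^r_m
\]
is an isomorphism. For $r=0$, the operators $s_{i_1}\cdots s_{i_q}$ run exactly once through the $\sigma^*$ with $\sigma:[m]\twoheadrightarrow[m-q]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce} when $X$ has split units]
Give the summand $\sigma^*P_n$ of Lemma \ref{lem:EZ} the \emph{size} $2n-1$ if $n\geq1$, and size $0$ if $n=0$. Extend size additively to words. This filters both $\Cob X$ and $\Omega X$, and the filtrations are bounded below and exhaustive.

Consider the action of $D$ at a non-joint $j$ of a letter $\sigma^*z$, where $z\in P_n$. Deleting $j$ preserves the size unless $j$ is alone in its fibre of $\sigma$. In that case it produces a degeneracy of an element of $X_{n-1}$, of size at most $2n-3$. Cutting at $j$ preserves the size if $\sigma(j)\in\{0,n\}$. Otherwise it produces terms of size at most $2n-2$. So the filtrations are by subcomplexes. The associated graded complexes split according to the sequence $(n_1,\dots,n_r)$ of those dimensions $n$ in the word which are positive. For $\Omega X$ the corresponding summand is $P_{n_1}\otimes\dots\otimes P_{n_r}$ with zero differential. For $r=0$ it is $k_S$.

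A summand of $\Cob X$ with this sequence is indexed by a necklace mapping onto $\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$. For each vertex $v$ of the latter, record the fibre over $v$ as a word in two letters: $u$ for a joint and $e$ for a non-joint. These words lie in the free dg-algebra
\[
R=k\langle u,e\rangle,\qquad |u|=0,\quad|e|=1,\quad De=1-u.
\]
By the previous paragraph, the graded complex is the tensor product of $P_{n_1}\otimes\dots\otimes P_{n_r}$ with one complex for each $v$, namely:
\begin{itemize}
\item $k\langle e\rangle/k$ with $De=1$, if $v$ is interior to a bead;
\item the two-sided ideal $RuR$, if $v$ is a joint other than an endpoint;
\item $uR$ at the initial vertex and $Ru$ at the final vertex, if $r>0$;
\item $uRu$ at the unique vertex, if $r=0$.
\end{itemize}
The map to $\Omega X$ is the projection onto $ke$ in the first case. In the other cases it is the augmentation $u\mapsto1$, $e\mapsto0$.

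The complex $k\langle e\rangle$ is acyclic, so the first of these maps is a quasi-isomorphism. The augmentation $R\to k$ is a quasi-isomorphism, since $R$ is the tensor algebra on the contractible complex spanned by $e$ and $1-u$. The complexes $uR$, $Ru$ and $uRu$ are isomorphic to $R$, compatibly with the augmentations. Finally, $RuR\to R$ is a quasi-isomorphism because $R/RuR=k\langle e\rangle$.

All these complexes are degreewise free and bounded below, so the maps are chain homotopy equivalences. They remain so after taking tensor products. Hence $\Cob X\to\Omega X$ is a quasi-isomorphism on the graded pieces, and therefore a local quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce} when $k$ is regular]
Both $\Cob$ and $\Omega$ commute with localisation, so we may assume that $k$ is a field. Let $Z$ be the set of vertices $a$ with $s_0a=0$. Let $X^\circ$ be the restriction of the quivers $X_n$ to the vertices outside $Z$. Its comultiplications are those of $X$, followed by the projection discarding the summands with intermediate vertex in $Z$. This is a templicial module with split units. The vertices in $Z$ are zero objects of $\Omega X$, and the other vertices span $\Omega X^\circ$.

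The operator $h([x_1][x_2]\cdots[x_\ell])=[s_0x_1][x_2]\cdots[x_\ell]$ on $\Cob X(a,b)$ satisfies
\[
(Dh+hD)(w)=w-[s_0a]\,w.
\]
So $\Cob X(a,b)$ is contractible if $a\in Z$, and symmetrically if $b\in Z$. This proves the result for such pairs.

Let $a,b\notin Z$. By the case of split units, it suffices to show that the kernel of the surjection $\Cob X(a,b)\to\Cob X^\circ(a,b)$ is acyclic. Splitting a word at its first joint in $Z$ identifies this kernel with
\[
\bigoplus_{z\in Z}V(a,z)\otimes\Cob X(z,b),
\]
where $V(a,z)$ is spanned by the words with no earlier joint in $Z$. Filter by the homological degree of the first factor. Differentiating the first factor strictly lowers the filtration, also when it creates an earlier joint in $Z$. The graded pieces are therefore direct sums of shifts of the contractible complexes $\Cob X(z,b)$.
\end{proof}

\end{document}
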